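\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\re{\operatorname{Re}}

\begin{document}
\title{Entire functions with separated zeros and $1$-points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergweiler and Eremenko showed that a transcendental entire function of finite order has only
finitely many critical points if its zeros and $1$-points lie in two convex sectors which meet
only at the origin. We deduce this from the classical factorizations of entire functions and of
bounded functions in a half-plane. The argument applies to any number of omitted values.
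\end{abstract}

\section{Introduction and results}
Biernacki~\cite[p.~533]{Bie} proved in 1929 that the zeros and the $1$-points of a
transcendental entire function of finite order cannot be asymptotic in argument to one ray each,
if these two rays are distinct. Bergweiler, Eremenko and Hinkkanen~\cite{BEH} extended this to
finite systems of rays. Bergweiler and Eremenko~\cite[Theorem~1.3]{BE} then obtained the following
result for sectors. Throughout, rays and sectors have their vertex at~$0$, and half-planes are
bounded by lines through~$0$.

\begin{thmx}\label{thmA}
For $j\in\{0,1\}$, let $S_j$ be a closed sector of opening $\theta_j\leq\pi$, where
$S_0\cap S_1=\{0\}$. If a transcendental entire function $f$ of finite order has only finitely
many $j$-points outside $S_j$ for both values of~$j$, then $f'=pe^q$ with polynomials $p$ and~$q$.
\end{thmx}

They derived two consequences~\cite[Theorems~1.1 and~1.2]{BE}, the first of which contains
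Biernacki's theorem, and they showed by examples that the bounds on the angles in all three
results are best possible.

\begin{thmx}\label{thmB}
No function satisfies the hypotheses of Theorem~\ref{thmA} with
$\min\{\theta_0,\theta_1\}<\pi/2$ and $\max\{\theta_0,\theta_1\}<\pi$.
\end{thmx}

\begin{thmx}\label{thmC}
If the hypotheses of Theorem~\ref{thmA} hold with $\theta_0<\pi/3$ and $\theta_1=\pi$, then
$f(z)=P(z)e^{\lambda z}$ for some polynomial $P$ and some $\lambda\in\C$.
\end{thmx}

We will give short proofs of these theorems. Theorem~\ref{thmA} is a special case of the following
result.

\begin{theorem}\label{thm1}
Let $f$ be a transcendental entire function of finite order. Suppose that $\C\setminus\{0\}$ is
covered by open half-planes, in each of which $f$ takes some complex value only finitely often.
This value may depend on the half-plane. Then $f'=pe^q$ with polynomials $p$ and~$q$.
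\end{theorem}

Not even one ray may be left uncovered: the function $\cos\sqrt z$ has only positive zeros, but
infinitely many critical points. The next example, verified in Section~\ref{examples}, shows that
more than two values can occur.

\begin{example}\label{exa}
Let $f(z):=\int_0^z t^3\exp(-t^3)\,dt$, $\alpha:=f(+\infty)>0$ and $\omega:=e^{2\pi i/3}$.
For $j\in\{0,1,2\}$ the function $f$ has only finitely many $\omega^j\alpha$-points in
$\{z\colon\re(z/\omega^j)>0\}$.
\end{example}

The proof of Theorem~\ref{thmA} in~\cite{BE}, which is the only one known to us, builds on the
method of~\cite{BEH}. It classifies the subharmonic limits of $\log|f|$ and $\log|f-1|$, rescaled
at P\'olya peaks, and uses a theorem of Drasin and Shea~\cite{DS} to pass from the peaks to
arbitrary radii. A sector of opening $\pi$ requires a further argument, based on a uniqueness
theorem for subharmonic functions of order~$1$.

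These steps are not needed here. If $f$ omits $a$ in a half-plane, then $f'/(f-a)$ grows at most
like a power of $|z|$ at a fixed distance from the boundary and beyond. Hence the critical points
there satisfy the Blaschke condition. As the half-planes cover all directions, $f'$ is $e^q$ times
a product of genus~$0$. Dividing this factorization of $f'$ by that of $f'/(f-a)$ gives a formula
for $f-a$, from which the result can be read off.

The smallness of the logarithmic derivative in a half-plane is a classical tool in the study of
radially distributed values. It goes back to Nevanlinna~\cite{Nev}; see also Edrei~\cite{Edr},
Levin and Ostrovskii~\cite{LO} and~\cite[Chapters~III and~VI]{GO}. For functions of slow growth we
use an argument of Gauss--Lucas type, as is done in~\cite{BE} for functions of genus~$0$.
Theorems~\ref{thmB} and~\ref{thmC} are obtained, also as in~\cite{BE}, by comparing $S_0$ and $S_1$
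with the sectors in which $e^q$ decays.

\section{An example}\label{examples}
This section is not used in the proofs of the theorems.

\begin{proof}[Verification of Example~\ref{exa}]
The incomplete gamma function satisfies $\Gamma(s,w)\sim w^{s-1}e^{-w}$ as $w\to\infty$ with
$|\arg w|\leq\pi$; see~\cite[\S8.11]{NIST}. Thus
\[
\alpha-f(z)=\frac13\Gamma\!\left(\frac43,z^3\right)\sim\frac z3\exp(-z^3)
\quad\text{as}\ z\to\infty,\ |\arg z|\leq\frac\pi3 .
\]
So this sector contains only finitely many $\alpha$-points, and $f(z)\to\infty$ for
$\pi/6\leq|\arg z|\leq\pi/3$. Since $f(\omega z)=\omega f(z)$, we also have $f(z)\to\infty$ for
$\pi/3\leq|\arg z|\leq\pi/2$. This settles the case $j=0$, and the same symmetry gives the
other two.
\end{proof}

\section{Preliminary results}\label{lemmas}
Sequences of zeros are listed with multiplicity and may be finite or empty. The maximum modulus
of $F$ is denoted by $M(r,F)$. For $0<\delta<1$ we put
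\[
H:=\{z\colon\re z>0\}\quad\text{and}\quad T_\delta:=\{z\colon\re z\geq\delta|z|\}.
\]
The angle between $T_\delta$ and the left half-plane is $\arcsin\delta$. Therefore
\begin{equation}\label{dist}
|z-w|\geq\delta\max\{|z|,|w|\}\quad\text{for}\ z\in T_\delta\ \text{and}\ \re w\leq0 .
\end{equation}

Besides Hadamard's factorization theorem and the Poisson--Jensen formula we need one textbook
result. It is obtained by dividing out the Blaschke product and applying the Herglotz
representation of non-negative harmonic functions; see~\cite[Chapters~I and~II]{Gar}
or~\cite[Lecture~14]{Lev}.

\begin{lemma}\label{bounded}
Let $g\not\equiv0$ be holomorphic in $H$, with $|g|\leq1$ and with zeros $b_k\in H$. Then
\begin{equation}\label{blaschke}
\sum_k\frac{\re b_k}{1+|b_k|^2}<\infty ,
\end{equation}
and there exist $\kappa\geq0$ and a measure $\mu\geq0$ on $\R$ with
$\int(1+t^2)^{-1}d\mu(t)<\infty$ such that
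\[
\log|g(z)|=\sum_k\log\left|\frac{z-b_k}{z+\overline{b_k}}\right|-\kappa\re z
-\int_\R\re\frac1{z-it}\,d\mu(t)\quad\text{for}\ z\in H .
\]
\end{lemma}

The next two lemmas are also of a standard nature. We give their proofs.

\begin{lemma}\label{logder}
Let $F$ be an entire function of finite order such that $F(z)\neq0$ for $\re z>-1$. Then there
exist $C>0$ and a positive integer $m$ such that
\begin{equation}\label{defg}
g(z):=\frac{F'(z)}{C(z+1)^mF(z)}
\end{equation}
satisfies $|g|\leq1$ in $H$.
\end{lemma}

\begin{proof}
Let $a_k$ be the zeros of $F$ and let $m$ exceed the order of $F$. Then
$\sum|a_k|^{-m}<\infty$, and Hadamard's theorem gives
\[
\frac{F'(z)}{F(z)}=Q(z)+\sum_k\frac{z^m}{a_k^m(z-a_k)}
\]
with a polynomial $Q$ of degree less than~$m$. It remains to note that $|z-a_k|\geq1$ for $z\in H$.
\end{proof}

\begin{lemma}\label{lucas}
Let $F$ be a non-constant entire function with $\log M(r,F)=o(r)$. If $F$ has no zeros in $H$, then
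neither has~$F'$.
\end{lemma}

\begin{proof}
Let $a_k$ be the zeros of $F$. By Hadamard's theorem there is at least one. Fix $z\in H$. The
Poisson--Jensen formula for a disk around $z$, differentiated at the center, reads
\[
\frac{F'(z)}{F(z)}=\sum_{|z-a_k|<r}\frac1{z-a_k}\left(1-\frac{|z-a_k|^2}{r^2}\right)
+\frac1{\pi r}\int_0^{2\pi}\log|F(z+re^{it})|\,e^{-it}dt .
\]
On the boundary circle the mean of $\log^+|F|$ is $o(r)$, while the mean of $\log|F|$ is at least
$\log|F(z)|$. So the mean of $\bigl|\log|F|\bigr|$ is $o(r)$, and the last term tends to $0$ as
$r\to\infty$. Each term of the sum has positive real part. Hence
$\re(F'(z)/F(z))\geq\re(1/(z-a_1))>0$.
\end{proof}

Our main lemma is the following.

\begin{lemma}\label{main}
Let $F$ be as in Lemma~\ref{logder} and suppose that
\begin{equation}\label{genus}
F'(z)=e^{q(z)}\prod_k\left(1-\frac z{c_k}\right),\qquad\sum_k\frac1{|c_k|}<\infty,
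\end{equation}
where $q$ is a polynomial. Let $0<\delta<1$. Then $F'$ has only finitely many zeros in $T_\delta$.
Moreover, there exists $\kappa\geq0$ such that
\begin{equation}\label{asym}
\frac{F'(z)}{F(z)}=q'(z)+\kappa+o(1)\quad\text{as}\ z\to\infty,\ z\in T_\delta .
\end{equation}
\end{lemma}

\begin{proof}
We reflect the critical points into the left half-plane. That is, we put
$c_k^*:=-\overline{c_k}$ if $c_k\in H$ and $c_k^*:=c_k$ otherwise, and
\[
\Pi(z):=\prod_k\left(1-\frac z{c_k^*}\right).
\]
Apply Lemma~\ref{bounded} to the function $g$ in~\eqref{defg}. Its zeros in $H$ are the $c_k$ which
lie there, and for these we have
\[
\left|1-\frac z{c_k}\right|
=\left|\frac{z-c_k}{z+\overline{c_k}}\right|\cdot\left|1-\frac z{c_k^*}\right| .
\]
Solving~\eqref{defg} for $F$ and inserting~\eqref{genus} we thus find that
\begin{equation}\label{rep}
\log\left|C(z+1)^mF(z)\right|=\re(q(z)+\kappa z)+\log|\Pi(z)|+\int_\R\re\frac1{z-it}\,d\mu(t)
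\end{equation}
for $z\in H$. (At the points $c_k$ this holds by continuity.) Differentiation yields
\[
\frac{F'(z)}{F(z)}=q'(z)+\kappa-\frac m{z+1}+\sum_k\frac1{z-c_k^*}
-\int_\R\frac{d\mu(t)}{(z-it)^2}.
\]
By~\eqref{dist} and dominated convergence, the sum and the integral tend to $0$ as $z\to\infty$
in~$T_\delta$. This proves~\eqref{asym}. If the polynomial $q'+\kappa$ does not vanish identically,
then~\eqref{asym} shows that $F'(z)\neq0$ for all large $z\in T_\delta$, and we are done.

Suppose now that $q(z)+\kappa z$ is constant. By~\eqref{genus} and dominated convergence we have
$\sum\log(1+r/|c_k|)=o(r)$, and hence
\begin{equation}\label{upper}
\log|F'(z)|\leq-\kappa\re z+o(|z|)\quad\text{as}\ z\to\infty,\ z\in\C .
\end{equation}
If $\kappa=0$, then integration gives $\log M(r,F)=o(r)$, and Lemma~\ref{lucas} applies.
If $\kappa>0$, then~\eqref{upper} shows that $F$ is bounded on the positive axis. Since the
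integral in~\eqref{rep} is non-negative, it follows that $\Pi(x)=\O(x^m)$ as $x\to+\infty$.
On the other hand, $\re c_k^*\leq0$ implies that
\[
|\Pi(x)|^2\geq\prod_k\left(1+\frac{x^2}{|c_k|^2}\right)\quad\text{for}\ x>0 .
\]
Thus $F'$ has at most $m$ zeros.
\end{proof}

\section{Proofs of the Theorems}\label{proofs}
\begin{proof}[Proof of Theorem~\ref{thm1}]
Since the unit circle is compact, there are $\delta\in(0,1)$ and finitely many pairs
$(\zeta_j,a_j)$, with $|\zeta_j|=1$, such that $f$ has only finitely many $a_j$-points in
$\zeta_jH$ and the sectors $\zeta_jT_\delta$ cover~$\C$. Put
\begin{equation}\label{defF}
F_j(z):=f(\zeta_j(z+R))-a_j ,
\end{equation}
where $R>0$ is chosen such that $F_j(z)\neq0$ for $\re z>-1$ and $F_j'(0)\neq0$, for all~$j$.
Note that if $\zeta_j(z+R)\in\zeta_jT_\delta$ and $|z|$ is large, then $z\in T_{\delta/2}$.

By Lemmas~\ref{logder} and~\ref{bounded}, the zeros of $F_j'$ in $H$ satisfy~\eqref{blaschke}.
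Hence $\sum1/(1+|c|)$ converges when taken over the zeros $c$ of $F_j'$ in $T_{\delta/2}$. It
therefore converges when taken over the zeros of $f'$ in $\zeta_jT_\delta$, and thus when taken over
all zeros of~$f'$.

Hadamard's theorem now shows that each $F_j'$ has the form~\eqref{genus}. By Lemma~\ref{main} it
has only finitely many zeros in $T_{\delta/2}$. So $f'$ has only finitely many zeros in each
$\zeta_jT_\delta$, and hence in~$\C$. As $f'$ has finite order, we obtain $f'=pe^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Every $z\neq0$ lies outside $S_j$ for some $j\in\{0,1\}$. Since $S_j$ is a closed convex sector,
$z$ lies in an open half-plane disjoint from~$S_j$. This half-plane contains only finitely many
$j$-points, so Theorem~\ref{thm1} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmB} and~\ref{thmC}]
Let $f$ satisfy the hypotheses of Theorem~\ref{thmA}, with angles as in Theorem~\ref{thmB} or
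Theorem~\ref{thmC}. Then $f'=pe^q$. Let $\lambda z^d$ be the leading term of~$q$. Since $f$ is
transcendental, $d\geq1$.

Suppose that $d\geq2$. A ray not contained in $S_j$ lies, apart from its vertex, in a half-plane
$\zeta H$ disjoint from~$S_j$. As in~\eqref{defF} we put $F(z):=f(\zeta(z+R))-j$. The polynomial
in~\eqref{genus} is then $q(\zeta(z+R))$, up to an additive constant. So~\eqref{asym} yields that
$f'/(f-j)=q'+\O(1)$ on our ray, and thus
\begin{equation}\label{ray}
\log|f(z)-j|=\re q(z)+\O(|z|)=\re(\lambda z^d)+o(|z|^d)
\end{equation}
as $z\to\infty$ along it.

The set $V:=\{z\colon\re(\lambda z^d)<0\}$ consists of $d$ open sectors of opening $\pi/d$,
separated by sectors of the same opening. By~\eqref{ray}, $f$ would tend to both $0$ and $1$ along
the ray through any point of $V\setminus(S_0\cup S_1)$. Hence $V\subset S_0\cup S_1$, and each
component of $V$ lies in exactly one of $S_0$ and~$S_1$. If $S_j$ contains $n_j$ components, then
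\[
n_0+n_1=d\quad\text{and}\quad\frac{(2n_j-1)\pi}d\leq\theta_j\leq\pi .
\]
In particular, $n_j\leq(d+1)/2$. For even $d$ this forces $n_0=n_1=d/2$, so that
$\min\{\theta_0,\theta_1\}\geq(d-1)\pi/d\geq\pi/2$. For odd $d$ the two numbers $n_j$ are
$(d\pm1)/2$, so that $\max\{\theta_0,\theta_1\}=\pi$ and
$\min\{\theta_0,\theta_1\}\geq(d-2)\pi/d\geq\pi/3$. Both possibilities are excluded by the
hypotheses of either theorem.

Thus $d=1$ and $f(z)=P(z)e^{\lambda z}+c$, with a polynomial $P\not\equiv0$ and $c\in\C$. We claim
that for $a\neq c$ the $a$-points of $f$ accumulate in two opposite directions. To see this we may
take $\lambda=1$. For integers $n$ of large modulus there is a branch $L$ of $\log((a-c)/P)$ in the
disk $|z-2\pi in|\leq\sqrt{|n|}$ which is $\O(\log|n|)$ there. By Rouch\'e's theorem,
$z-2\pi in-L(z)$ has a zero in this disk, and this zero is an $a$-point of~$f$. Letting
$n\to\pm\infty$ proves the claim.

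Consequently, $\theta_j<\pi$ implies that $c=j$. In Theorem~\ref{thmC} this gives $c=0$, as
required. In Theorem~\ref{thmB} it gives both $c=0$ and $c=1$, which is impossible.
\end{proof}

\end{document}
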